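\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\TV}{TV}

\title[Large time step schemes]{Large time step schemes for conservation laws.\\ A resolution of LeVeque's entropy conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
LeVeque's large time step version of Godunov's scheme lets the waves of neighboring Riemann problems pass through one another, so that every interface acts over a \emph{finite horizon}. For scalar conservation laws it is total variation diminishing at all Courant numbers, and LeVeque conjectured in 1984 that it converges to the entropy solution. We prove this conjecture for every flux with at most one inflection and all data of bounded variation, with no relation imposed between the time step and the mesh size. We also show that it fails for a flux with two inflections. For uniformly convex fluxes we obtain an $L^1$ error bound of order one half at every Courant number, and the same bound holds in expectation for every flux if the time steps are random. The scheme violates the maximum principle. Our convergence proof unfolds it into a monotonicity-preserving pair-interaction scheme for the cumulative variation, whose entropy inequalities are uniform in the width of the stencil.
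\end{abstract}

\maketitle

\section{Introduction}

\subsection{Objective of this paper}

We determine whether the large time step Godunov scheme selects the entropy solution of the Cauchy problem
\begin{equation}\label{eq:CL}
u_t+f(u)_x=0,\qquad u(\cdot,0)=u_0\in BV(\R),
\end{equation}
where $f\in C^1(\R)$. Let $x_i=ih$, let $\Pi$ be the operator of averaging over the cells $(x_j,x_{j+1})$, and let $u^n$ be a function with the constant value $u^n_j$ on the $j$-th cell. Denote by $R^n_i(x,t)$ the entropy solution of the Riemann problem posed at $x_i$ with states $u^n_{i-1},u^n_i$. Given time steps $k_n>0$, the scheme of LeVeque \cite{L84} reads
\begin{equation}\label{eq:LTS}
u^0=\Pi u_0,\qquad u^{n+1}=u^n+\sum_i\Pi\big(R^n_i(\cdot,k_n)-R^n_i(\cdot,0)\big).
\end{equation}
For small time steps this is Godunov's scheme. For large ones, the waves cross each other with unchanged strength and speed.

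LeVeque proved that \eqref{eq:LTS} is conservative and total variation diminishing (TVD) at every Courant number, so that subsequences converge to weak solutions. He conjectured that the limit is always the entropy solution. The usual theory does not apply, because the scheme is not monotone and does not even satisfy the maximum principle.

\subsection{Background on large time step schemes}

Schemes of this type were developed by LeVeque \cite{L82,L84,L85} and Harten \cite{Harten}; see Lindqvist, Aursand, Fl{\aa}tten and Solberg \cite{LAFS} for a general study of their TVD properties. Brenier \cite{Brenier} proved that the transport-collapse method converges to the entropy solution. In that method each level $\xi$ of the solution moves with speed $f'(\xi)$, which makes the method monotone. In \eqref{eq:LTS}, the levels inside a shock move with the shock.

The closest earlier work is that of Wang and Warnecke \cite{WW}. They established entropy consistency for Courant numbers up to one, for a limited range beyond one under assumptions on the curvature of the flux, and for all Courant numbers when the data are monotone. Wang, Wen and Zhou \cite{WWZ} treated arbitrary Courant numbers under additional conditions on the data. To our knowledge, the conjecture has remained open for general $BV$ data, even for Burgers' equation.

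\subsection{Properties established for the scheme}

We say that $f$ has \emph{at most one inflection} on an interval if that interval is the union of two closed subintervals, on each of which $f$ is convex or concave. This class contains the convex and concave fluxes, the cubic flux, and the S-shaped fluxes of Buckley--Leverett type extended by constants. Our results are as follows.
\begin{itemize}
\item For every flux, the shocks of every limit of \eqref{eq:LTS} satisfy Lax's inequalities. If $f$ has at most one inflection, the conjecture is true, even when the Courant number tends to infinity as the mesh is refined (Theorem \ref{thm:main}).
\item If $f''$ does not vanish, the $L^1$ error is $O(h^{1/2})$ at every fixed Courant number (Theorem \ref{thm:rate}). This is the rate found by Kuznetsov \cite{Kuz} for monotone schemes, where it is known to be sharp \cite{TT,Sabac}.
\item The conjecture is false for a concave-convex-concave flux at Courant number four. It also fails for certain polynomial fluxes (Theorem \ref{thm:counter}).
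\item If the time steps are independent and uniformly distributed, the expected error is $O(h^{1/2})$ for every flux (Theorem \ref{thm:random}).
\end{itemize}

\subsection{The relation with nonlocal monotone models}

A related construction is the pair-interaction model of Du, Huang and LeFloch \cite{DHL}. They superpose a continuum of upwind differences, each depending on a pair of states, over a horizon $\delta$. Monotonicity yields Kru\v{z}kov-type inequalities, and the estimates do not depend on the number of cells within the horizon. This allows them to let $(\delta,h)\to(0,0)$ along any path.

The scheme \eqref{eq:LTS} is likewise a continuum superposition of upwind steps attached to pairs of states, and its horizon is the distance traveled by the fastest wave. It lies outside the class of \cite{DHL}, since waves of opposite signs which carry the same level can overtake each other. We restore the missing order by changing the unknown. The cumulative variation of $u^n$ is nondecreasing and, up to cancellation, it obeys the same scheme with an \emph{unfolded} flux. For this unknown we derive entropy inequalities which, as in \cite{DHL}, are uniform in the width of the stencil. The unfolded flux may oscillate from one step to the next, but its weak limit retains the characteristic speeds on both sides of every shock.

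Several other tools are borrowed. The decomposition into levels is Brenier's \cite{Brenier}. Wave cancellation goes back to Glimm and Lax \cite{GL}, and waves are labeled by cumulative variation in, for instance, Bianchini and Modena \cite{BM}. Proposition \ref{prop:decay} replaces the discrete one-sided Lipschitz estimates of \cite{BO,GoL}.

\subsection{Summary of this paper}

Section 2 derives an entropy inequality with an explicit defect, together with the error bound that it implies. Section 3 proves convergence by unfolding. Section 4 controls the defect for convex fluxes. Section 5 gives the counterexample and treats random time steps.

\section{The scheme in pair-interaction form}

\subsection{Wave speeds and horizon}

Let $v$ be a grid function of bounded variation, with cell values $v_j$. We write
\[
d_i=v_i-v_{i-1},\qquad \sigma_i=\sgn d_i,\qquad I_i=\langle v_{i-1},v_i\rangle,
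\]
where $\langle a,b\rangle$ is the open interval with endpoints $a,b$, taken in either order. Let $s_i$ be the derivative of the lower convex envelope of $f$ on $I_i$ if $d_i>0$, and of the upper concave envelope if $d_i<0$. Then $|s_i|\le\sup_{I_i}|f'|$ and
\begin{equation}\label{eq:env}
\int_{\langle v_{i-1},c\rangle}(f'-s_i)\,d\xi\ge0\quad(c\in I_i),\qquad \int_{I_i}(f'-s_i)\,d\xi=0.
\end{equation}
In the Riemann solution, the level $\xi\in I_i$ travels with speed $s_i(\xi)$. After a time $k$ it is located at
\[
y_i(\xi)=x_i+ks_i(\xi).
\]
With $H$ the Heaviside function, one step of \eqref{eq:LTS} is therefore given by the operator
\begin{equation}\label{eq:G}
\G^f_kv=v+\sum_i\sigma_i\int_{I_i}\Pi\big(H(\cdot-y_i(\xi))-H(\cdot-x_i)\big)\,d\xi .
\end{equation}

For the problem \eqref{eq:CL} we set
\[
M=\TV(u_0),\qquad \I=[u_0(-\infty)-M,\ u_0(-\infty)+M],\qquad L=\max_{\I}|f'|.
\]
We assume that $k_n\le\bar k$ and that $t_n=k_0+\dots+k_{n-1}\to\infty$. The \emph{horizon} is $\delta=L\bar k$, and the Courant number is $\delta/h$. We also write $M_n=\TV(u^n)$.

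\subsection{Entropy inequality and crossing defect}

Let $m(\xi)$ be the number of indices $i$ with $\xi\in I_i$. Since $\int m\,d\xi=\TV(v)$, this number is finite for almost every $\xi$. We discard the countably many levels that are values or limits of $v$. For the remaining levels we list the indices as $i_1<\dots<i_m$, and we put $y^l(\xi)=y_{i_l}(\xi)$. The signs $\sigma_{i_l}$ alternate.

\begin{definition}
The crossing density and the crossing defect of the step \eqref{eq:G} are
\[
e(x)=\int\sum_{l<m(\xi)}\one\{y^{l+1}<x<y^l\}\,d\xi,\qquad
\D=\int e\,dx=\int\sum_{l<m(\xi)}(y^l-y^{l+1})^+d\xi .
\]
The defect of the step from $u^n$ to $u^{n+1}$ is denoted by $\D_n$.
\end{definition}

If $v$ is monotone, then $m\le1$ and $e=0$. Below we use the entropy flux $q(a,c)=\sgn(a-c)(f(a)-f(c))$ and the hat functions $\Lambda_j(y)=(1-|y/h-j|)^+$.

\begin{lemma}\label{lem:step}
Assume that $|f'|\le L$ on the convex hull of the values of $v$, and let $v^*=\G^f_kv$. For $\phi\in C^1_c(\R)$ set
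\[
\mathcal R(\phi)=Lk\sum_i|d_i|\int_{|x-x_i|\le Lk+h}|\phi'|\,dx .
\]
(i) One has $v^*(-\infty)=v(-\infty)$, and the jumps of $v^*$ are
\begin{equation}\label{eq:jumps}
d_j^*=\sum_i\sigma_i\int_{I_i}\Lambda_j(y_i(\xi))\,d\xi .
\end{equation}
Moreover, $\TV(v^*)\le\TV(v)$ and $\|v^*-v\|_{L^1}\le Lk\TV(v)$.\\
(ii) One has $\big|\int\phi\,(v^*-v)\,dx-k\int\phi'f(v)\,dx\big|\le\mathcal R(\phi)$.\\
(iii) For $\phi\ge0$ and $c\in\R$,
\begin{equation}\label{eq:ent}
\int\phi\,\big(|v^*-c|-|v-c|\big)\,dx-k\int\phi'q(v,c)\,dx\le\mathcal R(\phi)+2\int\phi\,\Pi e\,dx .
\end{equation}
\end{lemma}

\begin{proof}
(i) Formula \eqref{eq:jumps} follows from $\Pi H(\cdot-y)=\sum_j\Lambda_j(y)H(\cdot-x_j)$. The two bounds hold because $\sum_j\Lambda_j=1$ and $\Pi$ is a contraction in $L^1$.

(ii) The operator $\Pi$ is symmetric, so
\begin{equation}\label{eq:cons}
\int\phi\,\Pi\big(H(\cdot-y_i)-H(\cdot-x_i)\big)dx=-\int_{x_i}^{y_i}\Pi\phi\,dx=-ks_i\phi(x_i)+r_i,
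\end{equation}
with $|r_i|\le Lk\int_{|x-x_i|\le Lk+h}|\phi'|\,dx$. We insert this in \eqref{eq:G}, use $\sigma_i\int_{I_i}s_i\,d\xi=f(v_i)-f(v_{i-1})$, and sum by parts.

(iii) Define
\[
\chi(x,\xi)=\one\{v(-\infty)>\xi\}+\sum_l\sigma_{i_l}H(x-y^l(\xi)).
\]
Replacing $y^l$ by $x_{i_l}$ in this formula gives $\chi_0=\one\{v(x)>\xi\}$. Hence $v^*=\Pi\tilde v$, where $\tilde v=v+\int(\chi-\chi_0)\,d\xi$.

The function $\chi$ is the sum of the differences $H(x-y^l)-H(x-y^{l+1})$ over those $l<m$ with $\sigma_{i_l}=1$, and of nonnegative end terms. The same is true of $1-\chi$, with $\sigma_{i_l}=-1$. It follows that $\int\operatorname{dist}(\chi,[0,1])\,d\xi\le e$ almost everywhere. Therefore
\[
|\tilde v-c|\le\int|\chi-\one\{\xi<c\}|\,d\xi\le|v-c|+\int\sgn(\xi-c)(\chi-\chi_0)\,d\xi+2e .
\]
We apply $\Pi$, use Jensen's inequality, and integrate against $\phi$. By \eqref{eq:cons},
\[
\int\phi\,\big(|v^*-c|-|v-c|\big)dx\le-k\sum_i\phi(x_i)\,\sigma_i\int_{I_i}\sgn(\xi-c)s_i\,d\xi+\mathcal R(\phi)+2\int\phi\,\Pi e\,dx .
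\]
The quantity $\sigma_i\int_{I_i}\sgn(\xi-c)(s_i-f')\,d\xi$ vanishes if $c\notin I_i$. Otherwise it equals $2\int_{\langle v_{i-1},c\rangle}(f'-s_i)\,d\xi$, which is nonnegative by \eqref{eq:env}. Thus
\[
\sigma_i\int_{I_i}\sgn(\xi-c)s_i\,d\xi\ge q(v_i,c)-q(v_{i-1},c),
\]
and a summation by parts gives \eqref{eq:ent}.
\end{proof}

Parts (i) and (ii) are LeVeque's stability and consistency results. They show that $M_{n+1}\le M_n\le M$ and that every $u^n$ takes its values in $\I$.

\subsection{An error bound in terms of the defect}

We recall from Kru\v{z}kov's theory \cite{Kru} that \eqref{eq:CL} has a unique entropy solution $u$. It takes values in $\I$, and it satisfies $\TV(u(\cdot,t))\le M$ and $\|u(\cdot,t)-u(\cdot,t')\|_{L^1}\le LM|t-t'|$. The next estimate follows the method of \cite{Kuz}.

\begin{proposition}\label{prop:Kuz}
There is an absolute constant $C$ such that, for every $n$,
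\[
\|u^n-u(\cdot,t_n)\|_{L^1(\R)}\le Mh+CM\sqrt{L(\delta+h)t_n}+2\sum_{n'<n}\D_{n'} .
\]
\end{proposition}

\begin{proof}
Let $\omega_\varepsilon\ge0$ be a standard mollifier supported in $[-\varepsilon,\varepsilon]$, and set
\begin{align*}
\mathcal A_n(t)&=\iint\omega_\varepsilon(x-y)\,|u^n(x)-u(y,t)|\,dxdy,\\
\mathcal B_n(t)&=\iint\omega_\varepsilon'(x-y)\,q(u^n(x),u(y,t))\,dxdy .
\end{align*}
Both integrals converge, and $\mathcal A_n(t)$ differs from $\|u^n-u(\cdot,t)\|_{L^1}$ by at most $\varepsilon M$. We take $c=u(y,t_{n+1})$ and $\phi=\omega_\varepsilon(\cdot-y)$ in \eqref{eq:ent}, and integrate in $y$:
\[
\mathcal A_{n+1}(t_{n+1})-\mathcal A_n(t_{n+1})\le k_n\mathcal B_n(t_{n+1})+CLMk_n\frac{\delta+h}{\varepsilon}+2\D_n .
\]
The entropy inequality for $u$ with the constant $u^n(x)$, integrated in $x$, gives
\[
\mathcal A_n(t_{n+1})-\mathcal A_n(t_n)\le-\int_{t_n}^{t_{n+1}}\mathcal B_n(t)\,dt .
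\]
On this time interval, $|\mathcal B_n(t)-\mathcal B_n(t_{n+1})|\le CLM\delta/\varepsilon$. We add the two inequalities, sum over the steps, and use $\|u^0-u_0\|_{L^1}\le Mh$. Optimizing in $\varepsilon$ gives the result.
\end{proof}

\section{Convergence to the entropy solution}

\subsection{Convergence as $(\delta,h)\to(0,0)$}

Set $u^\Delta(\cdot,t)=u^n$ for $t\in[t_n,t_{n+1})$.

We shall use the following part of Vol'pert's theory \cite{Volpert}. Let $u$ be a bounded weak solution of locally bounded variation in $(x,t)$. Up to a set of zero length, its jump set is covered by countably many $C^1$ arcs $x=\gamma(t)$. Write $u_\pm=u(\gamma(t)\pm,t)$. The Rankine--Hugoniot relation holds on each arc for almost every $t$. The function $u$ satisfies the entropy inequalities if and only if, on each arc and for almost every $t$, Ole\u{\i}nik's condition holds:
\begin{equation}\label{eq:Oleinik}
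\int_{\langle u_-,c\rangle}\big(f'(\xi)-\dot\gamma\big)\,d\xi\ge0\qquad\text{for all }c\in\langle u_-,u_+\rangle .
\end{equation}

\begin{theorem}\label{thm:main}{\bf (Main convergence theorem)}
Let $f\in C^1(\R)$ and $u_0\in BV(\R)$. Consider any sequence of discretizations with $h\to0$ and $\bar k\to0$, with no condition on the ratios $k_n/h$.

(i) A subsequence of $u^\Delta$ converges in $L^1_{loc}(\R)$, uniformly on bounded time intervals. Every such limit $u$ is a weak solution of \eqref{eq:CL}. On every $C^1$ arc $x=\gamma(t)$ it satisfies Lax's inequalities
\begin{equation}\label{eq:Lax}
f'(u_-)\ge\dot\gamma\ge f'(u_+)\qquad\text{for almost every $t$ with }u_-\ne u_+ .
\end{equation}

(ii) If $f$ has at most one inflection on $\I$, then the whole sequence converges to the entropy solution.
\end{theorem}

\begin{proof}
We use the cumulative variation $V^n$ and the unfolded flux $F^n$, which are constructed in Lemma \ref{lem:unfold} below. Their piecewise constant extensions in time are denoted by $V^\Delta(x,t)$ and $F^\Delta(\mu,t)$, and we set $a^\Delta=\partial_\mu F^\Delta$.

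\medskip
1) By Lemma \ref{lem:step}(i), we have $\TV(u^\Delta(\cdot,t))\le M$ and
\[
\|u^\Delta(\cdot,t)-u^\Delta(\cdot,t')\|_{L^1}\le LM(|t-t'|+\bar k).
\]
The theorems of Helly and Arzel\`a--Ascoli give a convergent subsequence. Any limit $u$ has locally bounded variation in $(x,t)$ and attains the data $u_0$ in $L^1$. Since
\[
\mathcal R(\phi)\le2LMk_n(\delta+h)\|\phi'\|_\infty ,
\]
Lemma \ref{lem:step}(ii) shows that $u$ is a weak solution.

\medskip
2) The functions $V^\Delta$ take values in $[0,M]$ and are nondecreasing in $x$. By \eqref{eq:Vtime}, their variation in $(x,t)$ is locally bounded, uniformly along the sequence. After a further extraction, $u^\Delta\to u$ and $V^\Delta\to V$ almost everywhere.

The functions $a^\Delta(\cdot,t)$ are bounded by $L$ and have a common modulus of continuity. A diagonal extraction over rational $\mu$ gives a function $a(\mu,t)$, with the same modulus in $\mu$, such that $a^\Delta(\mu,\cdot)\to a(\mu,\cdot)$ weakly-star in $L^\infty$ for every $\mu$. Set
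\[
F(\mu,t)=\int_0^\mu a(\mu',t)\,d\mu',\qquad Q_c(\mu,t)=\sgn(\mu-c)\big(F(\mu,t)-F(c,t)\big),
\]
and define $Q^\Delta_c$ from $F^\Delta$ in the same way.

We claim that $a^\Delta(V^\Delta,t)\to a(V,t)$ and $Q^\Delta_c(V^\Delta,t)\to Q_c(V,t)$ in the sense of distributions. Equicontinuity in $\mu$ allows us to replace $V^\Delta$ by $V$, and then $V$ by a uniformly close function with finitely many values. For such a function, the claim is the weak-star convergence at fixed $\mu$.

Passing to the limit in \eqref{eq:link}, we obtain, for almost every $t$ and almost all $x<x'$,
\begin{equation}\label{eq:linklim}
a(V(x,t),t)=f'(u(x,t)),\qquad |u(x',t)-u(x,t)|\le V(x',t)-V(x,t).
\end{equation}

\medskip
3) Let $\phi\ge0$ be smooth, with compact support in $\R\times(0,\infty)$. We apply \eqref{eq:Vent} to $\phi(\cdot,t_{n+1})$ and sum over $n$. Since $\sum_n(M_n-M_{n+1})\le M$, Step 2 yields
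\begin{equation}\label{eq:Vlim}
-\iint\big(|V-c|\,\phi_t+Q_c(V,t)\,\phi_x\big)\,dxdt\le M\sup_t\|\phi(\cdot,t)\|_{L^1(\R)} .
\end{equation}
By approximation, this also holds for nonnegative $\phi\in C^1_c$.

Take $\phi=\psi(t)\theta((x-\gamma(t))/\varepsilon)$, where $\psi,\theta\ge0$ have compact support and $\theta(0)=1$. The right-hand side of \eqref{eq:Vlim} is $O(\varepsilon)$. The traces $V_\pm=V(\gamma(t)\pm,t)$ exist by monotonicity. Letting $\varepsilon\to0$, we find for almost every $t$ that
\begin{equation}\label{eq:jumpV}
Q_c(V_+,t)-Q_c(V_-,t)\le\dot\gamma\,\big(|V_+-c|-|V_--c|\big).
\end{equation}
This holds first for rational $c$, and then for all $c$ by continuity.

Fix such a time with $u_-\ne u_+$. Then $V_-<V_+$ by \eqref{eq:linklim}. The choices $c<0$ and $c>M$ in \eqref{eq:jumpV} give $\int_{V_-}^{V_+}(a-\dot\gamma)\,d\mu=0$. The choices $c\in(V_-,V_+)$ then give
\[
\int_{V_-}^{c}\big(a(\mu,t)-\dot\gamma\big)\,d\mu\ \ge\ 0\ \ge\ \int_c^{V_+}\big(a(\mu,t)-\dot\gamma\big)\,d\mu .
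\]
Since $a(\cdot,t)$ is continuous, we deduce that $a(V_-,t)\ge\dot\gamma\ge a(V_+,t)$. Taking traces in \eqref{eq:linklim} gives $a(V_\pm,t)=f'(u_\pm)$. This proves \eqref{eq:Lax}.

\medskip
4) Suppose that a jump satisfies \eqref{eq:Lax} and the Rankine--Hugoniot relation, but violates \eqref{eq:Oleinik} at some $c$. Then $f'-\dot\gamma$ is negative somewhere in $\langle u_-,c\rangle$ and positive somewhere in $\langle c,u_+\rangle$. As $\xi$ runs from $u_-$ to $u_+$, the function $f'-\dot\gamma$ thus takes, in this order, a nonnegative, a negative, a positive and a nonpositive value. This is impossible if $f'$ is monotone on each side of some point.

Under the assumption of (ii), every limit is therefore an entropy solution. By uniqueness, the whole sequence converges.
\end{proof}

\subsection{Unfolding of the scheme}

Let $d^n_i$ be the jumps of $u^n$, and let $\sigma^n_i$ be their signs. The cumulative variation is the nondecreasing grid function
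\[
V^n=\sum_i|d^n_i|\,H(\cdot-x_i).
\]
For $\mu\in\R$ we define
\[
w^n(\mu)=u_0(-\infty)+\int_0^\mu\sum_i\sigma^n_i\one_{(V^n_{i-1},V^n_i)}\,d\mu',\qquad
F^n(\mu)=\int_0^\mu f'(w^n(\mu'))\,d\mu' .
\]

\begin{lemma}\label{lem:unfold}
The derivative $(F^n)'$ is bounded by $L$ and inherits the modulus of continuity of $f'$ on $\I$. One has
\begin{equation}\label{eq:link}
(F^n)'(V^n)=f'(u^n),\qquad |u^n(x')-u^n(x)|\le V^n(x')-V^n(x)\quad(x<x'),
\end{equation}
and, for every $R>0$,
\begin{equation}\label{eq:Vtime}
\|V^{n+1}-V^n\|_{L^1(-R,R)}\le LMk_n+2R\,(M_n-M_{n+1}).
\end{equation}
Moreover, for all $c\in\R$ and all nonnegative $\phi\in C^1_c(\R)$,
\begin{equation}\label{eq:Vent}
\begin{aligned}
\int\phi\,\big(|V^{n+1}-c|-|V^n-c|\big)dx&-k_n\int\phi'\sgn(V^n-c)\big(F^n(V^n)-F^n(c)\big)dx\\
&\le2LMk_n(\delta+h)\|\phi'\|_\infty+(M_n-M_{n+1})\|\phi\|_{L^1}.
\end{aligned}
\end{equation}
\end{lemma}

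\begin{proof}
The function $w^n$ is $1$-Lipschitz, takes values in $\I$, and satisfies $w^n(V^n)=u^n$. This gives the first assertion and \eqref{eq:link}.

On $(V^n_{i-1},V^n_i)$, the map $w^n$ is an isometry onto $I_i$, and $F^n=\sigma^n_i\,f\circ w^n$ up to a constant. Hence the lower convex envelope of $F^n$ on this interval has slope $s_i\circ w^n$, for either sign of $d^n_i$. In other words, the Riemann problems for $(V^n,F^n)$ have the same wave speeds as those for $(u^n,f)$.

By \eqref{eq:jumps}, the jumps of $V^*=\G^{F^n}_{k_n}V^n$ are therefore
\[
\sum_i\int_{I_i}\Lambda_j(y_i(\xi))\,d\xi\ \ge\ |d^{n+1}_j| ,
\]
and their sum is $M_n$. Both $V^*$ and $V^{n+1}$ vanish at $-\infty$, so
\[
0\le V^*-V^{n+1}\le M_n-M_{n+1}.
\]
Now apply Lemma \ref{lem:step} to $V^n$ with the flux $F^n$. The crossing density vanishes because $V^n$ is monotone. Parts (i) and (iii) of that lemma, together with the last display, give \eqref{eq:Vtime} and \eqref{eq:Vent}.
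\end{proof}

\section{Error estimate for convex fluxes}

\subsection{The rate at an arbitrary Courant number}

\begin{theorem}\label{thm:rate}{\bf (Error estimate of order one half)}
Let $f\in C^2$, with $f''\neq0$ on $\I$, and assume that $0<\lambda_-\le k_n/h\le\lambda_+<\infty$. Then the entropy solution $u$ satisfies
\[
\|u^n-u(\cdot,t_n)\|_{L^1(\R)}\le Mh+C\sqrt{h\,t_n}\qquad\text{for all }n,
\]
where $C$ depends only on $f$, $\I$ and $\lambda_\pm$.
\end{theorem}

The scheme commutes with the change $u\mapsto-u$, $f(u)\mapsto-f(-u)$, so we assume $f''>0$ in this section. We fix positive constants $c_0,c_1$ such that
\begin{equation}\label{eq:c01}
c_0\le\frac{k_n}{h}f''\le c_1\quad\text{on }\I,\qquad c_0M\le1 .
\end{equation}
The sequence of positive jumps is denoted by $p^n=((d^n_i)^+)_i$.

\begin{proof}
A positive term in $\D_n$ involves a shock $i$, with $d^n_i<0$, a rarefaction $i'$, with $d^n_{i'}>0$, and a level $\xi\in I_i\cap I_{i'}$. We have $s_{i'}(\xi)=f'(\xi)$, while $s_i$ is the mean of $f'$ over $I_i$. The two displacements therefore differ by at most $c_1h|d^n_i|$. It follows that the term is at most $c_1h|d^n_i|$, and that $0<|i-i'|<c_1|d^n_i|$.

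For a given shock there are at most $2c_1|d^n_i|$ such indices $i'$. Each of them contributes a set of levels of measure at most $\|p^n\|_\infty$. Hence
\[
\D_n\le2c_1^2h\,\|p^n\|_\infty\sum_i|d^n_i|^2\le2c_1^2M^2h\,\|p^n\|_\infty .
\]
By Proposition \ref{prop:decay} below and the Cauchy--Schwarz inequality,
\[
\sum_{n'<n}\D_{n'}\le Ch\sqrt n\le C\sqrt{h\,t_n/\lambda_-}.
\]
We conclude with Proposition \ref{prop:Kuz}, taking $\bar k=\lambda_+h$.
\end{proof}

\subsection{Decay of rarefaction waves}

Rarefactions coming from the two sides of a shock can land on the same interface, so $\|p^n\|_\infty$ need not decrease. We use instead a functional that adds up the heights of peaks separated by deep valleys. Put
\[
c_2=\max(4c_1,\,16c_1^2M),\qquad A=8c_2/c_0\ge1 .
\]
For a nonnegative summable sequence $\rho$, define
\begin{equation}\label{eq:N}
\NN(\rho)=\sup\Big\{\sum_{l=0}^{r}\rho_{j_{2l}}-A\sum_{l=1}^{r}\rho_{j_{2l-1}}\ :\ r\ge0,\ j_0<j_1<\dots<j_{2r}\Big\}.
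\end{equation}
We call $(j_0,\dots,j_{2r})$ a chain, and the expression in braces its value. Clearly $0\le\NN(\rho)\le\|\rho\|_{\ell^1}$. The supremum does not change if equalities are allowed in the chain, because deleting two equal consecutive indices does not lower the value.

\begin{proposition}\label{prop:decay}
Under \eqref{eq:c01}, one has $\sum_{n\ge0}\|p^n\|_\infty^2\le C(c_0,c_1,M)$.
\end{proposition}

\begin{proof}
Split $\{i:d^n_i>0\}$ into maximal intervals $B$ of integers, and set $\rho^B=p^n\one_B$. In computing $\NN(\rho^B)$ it suffices to use chains contained in $B$, since end pairs whose even index lies outside $B$ can be deleted. Chains in different blocks can be joined through indices at which $p^n$ vanishes. Therefore
\begin{equation}\label{eq:super}
\sum_B\NN(\rho^B)\le\NN(p^n).
\end{equation}

Let $v^B$ coincide with $u^n$ on the cells adjacent to the interfaces in $B$, and have no other jumps. This function is nondecreasing, and its jumps are $\rho^B$. Let $z^B$ be the jumps of $\G^f_{k_n}v^B$. By \eqref{eq:jumps}, we have $d^{n+1}=P-P'$, where $P=\sum_Bz^B$, and $P'\ge0$ is the contribution of the shocks. Thus
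\[
p^{n+1}=P-\min(P,P'),\qquad \|\min(P,P')\|_{\ell^1}=\tfrac12(M_n-M_{n+1}).
\]
The value of a chain is linear in the sequence, and its indices are distinct. Hence
\[
\NN(p^{n+1})\le\sum_B\NN(z^B)+\frac A2(M_n-M_{n+1}).
\]
By Lemma \ref{lem:block} below and \eqref{eq:super}, we obtain
\[
\NN(p^{n+1})\le\NN(p^n)-c_3\|p^n\|_\infty^2+\frac A2(M_n-M_{n+1}).
\]
Summation gives $c_3\sum_n\|p^n\|_\infty^2\le(1+A/2)M$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $v$ be a nondecreasing grid function with values in $\I$ and $\TV(v)\le M$. Let $\rho$ and $z$ be the jumps of $v$ and of $\G^f_{k_n}v$. Then
\[
\NN(z)\le\NN(\rho)-c_3\|\rho\|_\infty^2,\qquad c_3=\frac{c_0}{8(c_1M+3)^2}.
\]
\end{lemma}

\begin{proof}
1) Let $\lambda=k_n/h$. In units of $h$, the $i$-th rarefaction occupies the interval
\[
E_i=[\,i+\lambda f'(v_{i-1}),\ i+\lambda f'(v_i)\,]
\]
at the end of the step; this interval is a point if $\rho_i=0$. Consecutive intervals are separated by open gaps of length exactly one. For an integer $j$, set $S(j)=\{i\}$ if $j\in E_i$, and $S(j)=\{i,i+1\}$ if $j$ lies in the gap between $E_i$ and $E_{i+1}$. Only the indices in $S(j)$ contribute to $z_j$ in \eqref{eq:jumps}. Since a gap contains at most one integer,
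\begin{equation}\label{eq:order}
\max S(j)\le\min S(j')\qquad\text{for }j<j' .
\end{equation}

2) We claim that
\begin{equation}\label{eq:twosided}
b-c_1b^2\le z_j\le\max_{i\in S(j)}\Big(\rho_i-\frac{c_0}4\rho_i^2\Big)\qquad\text{whenever }0\le b\le\min_{i\in S(j)}\rho_i .
\end{equation}
If $j\in E_i$, write $j=i+\lambda f'(\xi_*)$ with $\xi_*\in[v_{i-1},v_i]$. By \eqref{eq:c01},
\[
1-c_1|\xi-\xi_*|\le\Lambda_j(y_i(\xi))\le1-c_0|\xi-\xi_*|\qquad(\xi\in I_i).
\]
We integrate the upper bound over $I_i$, and the lower bound over a subinterval of length $b$ whose closure contains $\xi_*$.

If $j$ lies in a gap, at distance $\theta$ from $E_i$, set $\xi_*=v_i$, $\alpha_i=1-\theta$ and $\alpha_{i+1}=\theta$. For $i'\in\{i,i+1\}$,
\[
\alpha_{i'}-c_1|\xi-\xi_*|\le\Lambda_j(y_{i'}(\xi))\le\alpha_{i'}\big(1-c_0|\xi-\xi_*|\big)\qquad(\xi\in I_{i'}).
\]
We integrate the upper bound over $I_i\cup I_{i+1}$, and the lower bound over $(\xi_*-b,\xi_*+b)$. This proves \eqref{eq:twosided} in both cases.

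We deduce that
\begin{equation}\label{eq:minmax}
\max_{S(j)}\rho\ge z_j+\frac{c_0}4z_j^2,\qquad \min_{S(j)}\rho\le z_j+c_2z_j^2 .
\end{equation}
The first inequality follows directly from the upper bound in \eqref{eq:twosided}. For the second, let $b_*=\min_{S(j)}\rho$. If $b_*\le1/(2c_1)$, the choice $b=b_*$ gives $b_*\le2z_j$, and then $b_*\le z_j+4c_1z_j^2$. Otherwise the choice $b=1/(2c_1)$ gives $z_j\ge1/(4c_1)$, so that $b_*\le M\le16c_1^2Mz_j^2$.

3) Take a chain for $z$. We modify it twice without lowering its value. First we delete each pair $(j_{2l-1},j_{2l})$ with $Az_{j_{2l-1}}>z_{j_{2l}}$. Next we arrange that $z$ attains its maximum at an even index of the chain. If a maximum point is an odd index, this is already true after the first modification. Otherwise a maximum point lies in one of the intervals cut out by the odd indices, and we move the even index of that interval to it.

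Let $W$ be the value of the resulting chain, which satisfies $Az_{j_{2l-1}}\le z_{j_{2l}}$ for $l\ge1$. Choose in each $S(j_{2l})$ an index maximizing $\rho$, and in each $S(j_{2l-1})$ an index minimizing $\rho$. By \eqref{eq:order}, these indices form a nondecreasing chain. By \eqref{eq:minmax},
\[
\NN(\rho)\ge W+\frac{c_0}4\sum_lz_{j_{2l}}^2-Ac_2\sum_lz_{j_{2l-1}}^2
\ge W+\Big(\frac{c_0}4-\frac{c_2}A\Big)\sum_lz_{j_{2l}}^2\ge W+\frac{c_0}8\|z\|_\infty^2 .
\]
Taking the supremum over chains gives $\NN(z)\le\NN(\rho)-c_0\|z\|_\infty^2/8$. Finally, $E_i$ has length at most $c_1M$, so $\rho_i$ is distributed among at most $c_1M+3$ interfaces. Hence $\|\rho\|_\infty\le(c_1M+3)\|z\|_\infty$, which completes the proof.
\end{proof}

\section{General fluxes}

\subsection{A non-entropic limit}

With two inflections, Lax's inequalities need not imply Ole\u{\i}nik's condition, and the scheme can converge to an inadmissible shock. Consider the even $C^1$ flux
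\begin{equation}\label{eq:flux}
f(u)=\begin{cases}\frac14(1-u^2)(5u^2-1),&|u|\le1,\\ 2-2|u|,&|u|\ge1.\end{cases}
\end{equation}
It is convex on $[-1/\sqrt5,1/\sqrt5]$ and concave on each of the two remaining half-lines, and $\max|f'|=2$.

\begin{theorem}\label{thm:counter}{\bf (Failure of the conjecture for general fluxes)}
Let $f$ be given by \eqref{eq:flux}, and let $u_0$ equal $-1$, $3$ and $1$ on $(-\infty,0)$, $(0,1)$ and $(1,\infty)$, respectively. Fix an integer $\lambda\ge2$, and take $h=1/N$ and $k_n=\lambda h$. As $N\to\infty$ through integers not divisible by $\lambda$, the scheme \eqref{eq:LTS} converges to a weak solution which equals $\sgn(x+1)$ for $t\ge1$. This is not the entropy solution.

The same conclusion holds for some polynomial flux.
\end{theorem}

\begin{proof}
We use only that $f$ is even and that
\begin{equation}\label{eq:cond}
\begin{gathered}
f(0)<0,\qquad f(1)=0,\qquad f(3)=-4,\\
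f(u)\ge-(u+1)\ \text{ on }[-1,3],\qquad f(u)\le2-2u\ \text{ on }[1,3].
\end{gathered}
\end{equation}
The flux \eqref{eq:flux} has these properties; on $[-1,1]$, note that $f\ge-\frac14(1-u^2)\ge-\frac12(1+u)$. By \eqref{eq:cond} and evenness, the relevant envelope is a chord in each of the following four Riemann problems, so that each is solved by a single discontinuity:
\[
\begin{array}{c|cccc}
\text{left and right states}&(-1,3)&(3,1)&(-1,-3)&(-3,1)\\ \hline
\text{jump}&+4&-2&-2&+4\\
\text{speed}&-1&-2&+2&+1
\end{array}
\]
All displacements are whole numbers of cells, and so $\Pi$ has no effect.

Initially the jump $+4$ is at the interface $0$, and the jump $-2$ is at the interface $N$. Their distance decreases by $\lambda$ cells at each step. After $n_*=\lfloor N/\lambda\rfloor$ steps they are at the interfaces $i_*=-\lambda n_*$ and $i_*+g$, where $0<g<\lambda$.

The next step takes the jump $+4$ to $i_*-\lambda$, and the jump $-2$ to $i_*+g-2\lambda<i_*-\lambda$. The waves have crossed, and the three states are now $-1,-3,1$. By the last two columns of the table, the following step moves the jump $+4$ by $\lambda$ cells and the jump $-2$ by $2\lambda$ cells, both to the right. Hence $u^{n_*+2}=u^{n_*}$, and the numerical solution is periodic from then on.

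Since $t_{n_*}\to1$ and $i_*h\to-1$, the limit is $\sgn(x+1)$ for $t\ge1$. For this stationary jump, \eqref{eq:Oleinik} requires $f\ge0$ on $(-1,1)$, whereas $f(0)<0$.

To obtain a polynomial example, first subtract $\varepsilon(u^2-1)(9-u^2)$ from \eqref{eq:flux}, with $\varepsilon>0$ small. Then \eqref{eq:cond} still holds. Both chord inequalities are now strict in the open intervals, and the graph meets each chord transversally at its endpoints. These properties persist under small $C^1$ perturbations on $[-3,3]$ which keep the values at $\pm1$ and $\pm3$. An even polynomial with these values, sufficiently close in $C^1$, therefore satisfies \eqref{eq:cond}.
\end{proof}

\subsection{Random time steps}

The example depends on two opposite waves that never land on the same interface. Random time steps remove this resonance.

\begin{theorem}\label{thm:random}{\bf (Error estimate for every flux)}
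Let $f\in C^1(\R)$ and $u_0\in BV(\R)$. Let the steps $k_n$ be independent and uniformly distributed on $(0,\bar k)$. Then, for every $T>0$,
\[
\mathbb E\max_{t_n\le T}\|u^n-u(\cdot,t_n)\|_{L^1(\R)}\le M\Big(h+C\sqrt{L(\delta+h)T}+\frac{8\delta^2}{h}\Big),
\]
where $u$ is the entropy solution and $C$ is an absolute constant. For a fixed ratio $\bar k/h$, the right-hand side is $O(h^{1/2})$.
\end{theorem}

\begin{proof}
Formula \eqref{eq:jumps} can be written as $d^{n+1}_j=\int\sum_l\sigma_{i_l}\Lambda_j(y^l)\,d\xi$, with alternating signs. The hat functions satisfy
\[
\sum_j|\Lambda_j(y)-\Lambda_j(y')|\le2-2\big(1-|y-y'|/h\big)^+ .
\]
We group the terms in pairs $(l,l+1)$, once with $l$ odd and once with $l$ even, and average the two resulting bounds on $M_{n+1}$. Since $M_n=\int m\,d\xi$, this gives
\begin{equation}\label{eq:cancel}
M_n-M_{n+1}\ge\int\sum_{l<m(\xi)}\big(1-|y^l-y^{l+1}|/h\big)^+d\xi .
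\end{equation}

Condition on $u^n$, and fix $\xi$ and $l$. Then $y^l-y^{l+1}=\beta k_n-g$, where $g\ge h$ and $\beta\le2L$ do not depend on $k_n$. If $\beta\bar k\le g$, the pair does not contribute to $\D_n$. Otherwise $\beta k_n$ is uniform on an interval containing $(g-h,g)$, and so
\[
\mathbb E\,(\beta k_n-g)^+\le\frac{\beta\bar k}2\le\delta,\qquad
\mathbb E\,\big(1-|\beta k_n-g|/h\big)^+\ge\frac h{2\beta\bar k}\ge\frac h{4\delta}.
\]
Comparing with \eqref{eq:cancel}, we find $\mathbb E\,\D_n\le4\delta^2h^{-1}\,\mathbb E(M_n-M_{n+1})$. Hence $\mathbb E\sum_n\D_n\le4M\delta^2/h$. Proposition \ref{prop:Kuz} holds for each realization of the time steps, and the theorem follows.
\end{proof}

\end{document}
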